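\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bfc}{{\mathbb C}}
\newcommand{\bfz}{{\mathbb Z}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\gc}{\Gamma_{\C}}
\newcommand{\gck}{\Gamma_{\C}^2}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\wC}{\widetilde{\C}}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\Str}{\mathit{Str}}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[2]{\par\medskip\noindent\refstepcounter{para}\label{#2}{\bf \thepara.\ #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\diamondsuit$\par}

\begin{document}

\title[Resolution Graphs of Iomdin Series: a Short Proof]
{Resolution Graphs of Generalized Iomdin Series.\\
(A Short Proof of the N\'emethi--Szil\'ard Algorithm)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 32S50; Secondary 32S25, 32S45, 14J17}
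\keywords{surface singularity, Iomdin series, resolution graph,
cyclic covering of graphs, Hirzebruch--Jung string}

\begin{abstract}
Let $(f,g):(\bfc^3,0)\to(\bfc^2,0)$ be an ICIS. N\'emethi and Szil\'ard
attached to it a weighted graph $\gc$, from which their algorithm computes
the embedded resolution graph of $g$ on $\{f+g^k=0\}$ for large $k$. We give
a short and complete proof of this algorithm. The global part of the proof is
a comparison of two loops in a cyclic fundamental group, and the rest is read
off from the local roots of the function $-f/g^k$. Transversal singularities,
ruled surfaces and the classification of graph coverings are not needed. The
proof applies to every graph $\gc$, with an explicit bound on $k$.
\end{abstract}

\maketitle

\noindent{\sc Introduction.}

\vspace{2mm}

Let $(f,g):(\bfc^3,0)\to(\bfc^2,0)$ be an isolated complete intersection
singularity (ICIS), where $f$ is singular along a curve, and put
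$X_k=\{f+g^k=0\}$. An embedded resolution of $\{fg=0\}$ contains a
distinguished nodal curve $\C$, with weighted dual graph $\gc$. The main
theorem of N\'emethi and Szil\'ard in \cite{NS} says that, for large $k$, one
obtains a resolution graph of $(X_k,0)$ by taking an explicit cyclic covering
of $\gc$ and replacing its edges by Hirzebruch--Jung strings. The purpose of
this note is to prove that theorem in a simpler way.

We use the same resolution of $X_k$ as they do: the strict transform is
normalized, and then its Hirzebruch--Jung points are resolved. Local equations
describe this resolution above each point of $\C$. The difficulty is to see
how the local pieces fit together, and here one needs to know that a certain
part $\C^2$ of $\C$ is a forest of rational curves.

In \cite[Section 5]{NS} this fact comes at the end of a structure theory. The
curve $\C^2$ is partitioned twice, and the smallest pieces are recognized as
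fibres of ruled surfaces after a Stein factorization. The graph obtained by
collapsing these pieces is then shown to be covered by resolution graphs of
the transversal singularities of $f$. Finally, the classification of graph
coverings in \cite[Section 1]{N} is applied.

We replace all of this by the following observation (\ref{forest}). A loop in
$\C^2$ can be moved into an open set with cyclic fundamental group, and that
group has a non-trivial element which dies in a neighbourhood of $\C$. Hence
the loop is torsion in $H_1(\C)$, which excludes genus and cycles at the same
time. The remainder of the proof rests on labelling the local branches of the
strict transform by roots of $-f/g^k$. The labels give a cyclic action on the
curve lying above $\C$ (\ref{sigma}), and the formulae of the algorithm follow
from it.

Section \ref{s1} lists the classical facts that we quote; no result of
\cite{NS} or \cite{N} is assumed. Section \ref{s2} treats $\gc$. Section
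\ref{s3} contains the algorithm and its proof, including the local
computations which \cite{NS} omits.

\section{Preliminaries about Iomdin series and strings}\label{s1}

\subsection*{The ICIS and its series.}

\para{}{icis}
The ICIS condition means that $\{f=g=0\}$ is a curve along which
$df\wedge dg\neq0$ away from the origin. Put
$$\Sigma=\{f=0,\ df=0\},\qquad \Sigma'=\{g=0,\ dg=0\}.$$
We assume that $\dim\Sigma=1$. In a small neighbourhood $U$ of $0$, which we
shrink when convenient, $\Sigma\cap\{g=0\}=\{0\}$ and
$\Sigma'\cap\{f=0\}\subset\{0\}$. The germs $f+g^k$ with $k$ large form the
{\em generalized Iomdin series}.

\para{Remark.}{history}
The series goes back to Iomdin \cite{Io}, where $g$ is a generic linear form.
For $f=f(x,y)$ and $g=z$ its members are suspensions; their graphs are treated
in \cite{N}, and an implementation is given in \cite{SS}. The graph $\gc$ was
used again in \cite{NSbook} to describe the boundary of the Milnor fibre of
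$f$, and Curmi \cite{Cu} extended that method to singular ambient spaces. For
the algorithm considered here we know of no proof other than that of \cite{NS}.

The constructions (\ref{curve})--(\ref{graph}), the notion of cyclic covering,
and the statements (\ref{forest}), (\ref{unique}) and, for large $k$,
(\ref{main}) are due to \cite{NS,N}. Two devices in our proofs are familiar
from elsewhere. Moving loops off a special fibre is the usual way to study the
fundamental group of a fibration, cf. Nori \cite[Lemma 1.5]{No}. Cyclic
coverings of the strata of a normal crossing divisor are built from local roots
by Denef and Loeser \cite{DL}, in the case of a holomorphic function.

\subsection*{Classical facts.}

\para{Embedded resolution graphs.}{erg}
Let $g$ be a function on an isolated surface singularity, and take a
resolution on which $\{g=0\}$ is a normal crossing divisor. The graph has a
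vertex for each component of this divisor, drawn as an arrowhead if the
component is not compact, and an edge for each double point. The {\em legs} of
a vertex are the ends of edges at it; thus a loop gives two legs.

Each vertex $w$ carries the multiplicity $\mu_w$ of $g$. A non-arrowhead also
carries the genus of the normalized component and its self-intersection $e_w$.
(If the component has nodes, $e_w$ means the Euler number of the normal bundle
of its normalization.) The divisor of $g$ has degree zero on compact curves, so
\begin{equation}\label{euler}
e_w\,\mu_w+\sum \mu_{w'}=0,
\end{equation}
where the sum is over the legs of $w$, and $w'$ is the opposite end of the edge.

\para{Hirzebruch--Jung strings.}{string}
(See \cite[III.5]{BPV}, \cite[2.6]{Fu}.) Let $a,b,c$ be positive integers with
$\gcd(a,b,c)=1$. The germ $\{z^c=x^ay^b\}$ is irreducible. In its
normalization, the preimage of each of the axes $\{x=z=0\}$ and $\{y=z=0\}$ is
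an irreducible curve germ. On the minimal resolution, these two curves are the
left and the right end of a chain with normal crossings, whose inner members
are the exceptional curves. These are smooth and rational, and there may be
none. We write
$$\Str(a,b;c\,|\,i,j;l)$$
for this chain, decorated with its self-intersections and with the
multiplicities of $x^iy^jz^l$.

To compute it, take the convex hull of the non-zero solutions
$(\alpha,\beta,\gamma)\in\bfz_{\geq0}^3$ of $a\alpha+b\beta=c\gamma$. List the
lattice points $p_0,\ldots,p_{s+1}$ on its compact faces, starting on the ray
$\beta=0$. Then $p_t$ is the triple of orders of $(x,y,z)$ along the $t$-th
curve, and the self-intersections satisfy $p_{t-1}+e_tp_t+p_{t+1}=0$ for
$1\leq t\leq s$.

\para{Two topological facts.}{top}
Let $A$ be a nowhere dense closed analytic subset of a complex manifold $M$.

(a) $A$ is a retract of an open neighbourhood, since the pair $(M,A)$ can be
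triangulated \cite{Lo}.

(b) For $q\notin A$ the map $\pi_1(M\setminus A,q)\to\pi_1(M,q)$ is onto, since
$A$ has real codimension at least $2$.

\section{The graph $\gc$ and its coverings}\label{s2}

\subsection*{The curve $\C$ and its weighted dual graph.}

\para{The curve $\C$.}{curve}
Fix an embedded resolution $r:V\to U$ of $\{fg=0\}$. Thus $V$ is smooth, $r$
is a proper modification which is an isomorphism over
$U\setminus(\Sigma\cup\Sigma')$, and $D=r^{-1}\{fg=0\}$ has normal crossings.
Its components may intersect themselves. We write $f,g$ also for $f\circ r$,
$g\circ r$. Let $G=\{g=0\}\subset V$, let $D_c$ be the union of the components
of $D$ not contained in $G$, and set
$$\C=D_c\cap G.$$

Through a point of $\C$ there pass two or three local branches of $D$, at least
one from $D_c$ and one from $G$. So the point is the centre of a coordinate
polydisc, called a {\em chart} below, of one of three kinds:
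$$\begin{array}{llll}
\mbox{Case 0:}& f\doteq z^mx^n, & g\doteq x^{\nu}, & \C=\{z=x=0\};\\[1mm]
\mbox{Case 1:}& f\doteq z^mx^ny^{n'}, & g\doteq x^{\nu}y^{\nu'}, &
\C=\{z=xy=0\};\\[1mm]
\mbox{Case 2:}& f\doteq x^my^{m'}z^n, & g\doteq z^{\nu}, & \C=\{z=xy=0\}.
\end{array}$$
Here $\doteq$ is equality up to a unit, $m,m',\nu,\nu'>0$ and $n,n'\geq0$. In
particular $\C$ is a nodal curve.

\para{Definition.}{graph}
The graph $\gc$ has a vertex $v$ for each irreducible component $C_v$ of $\C$,
and an edge for each node. Let $C_v^\circ$ be $C_v$ with the nodes of $\C$
removed. The weight of $v$ is the triple $(m;n,\nu)$ of Case 0, which is
constant along $C_v^\circ$. If $C_v$ is compact, $v$ also carries the genus
$g_v$ of its normalization. Otherwise $v$ is an arrowhead.

An edge has weight $1$ in Case 1 and weight $2$ in Case 2. Its end $\{x=z=0\}$
has weight $(m;n,\nu)$. Its end $\{y=z=0\}$ has weight $(m;n',\nu')$ in Case 1,
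and $(m';n,\nu)$ in Case 2.

By (\ref{icis}), outside $r^{-1}(0)$ the curve $\C$ coincides with $\{f=g=0\}$,
and there $f,g$ are part of a coordinate system. Hence the arrowheads
correspond to the branches of $(\{f=g=0\},0)$, and their weight is $(1;0,1)$.

\subsection*{Two properties of $\gc$.}

Let $\gck$ be the full subgraph on the vertices with $m\geq2$, and let $\C^2$
be the union of the corresponding curves.

\para{Theorem. -- $\C^2$ is a forest of rational curves.}{forest}
{\em The components of $\C^2$ are compact and rational, and $\gck$ has no
cycles (in particular, no loops).}

\pf Let $E$ be the union of the components of $D_c$ along which $f$ vanishes to
order at least $2$, so that $\C^2=E\cap G$. We have $f=df=0$ on $E$, and $r$ is
an isomorphism over $\{g\neq0\}\setminus\Sigma$. Therefore $r(E)\subset\Sigma$,
and $\C^2$ lies in the compact set $r^{-1}(0)$.

Choose an open set $T\subset V$ which contains $\C$ and retracts onto it. It
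suffices to show that every loop in $\C^2$ has finite order in $H_1(T)$, and
hence in $H_1(\C)$. Indeed, up to homotopy $\C$ is its normalization with an
arc attached for each node. So a handle of a component of $\C^2$, or a cycle of
$\gck$, would give a loop of infinite order.

\smallskip
(a) {\em An open set with cyclic fundamental groups.} Since $r$ is proper,
$r(D_c\setminus T)$ is closed, and it does not contain $0$. Take an open ball
$B$ around $0$ which misses this set, and for which
$\Sigma^*=(\Sigma\cap B)\setminus\{0\}$ is a disjoint union of smooth punctured
discs. On $\Sigma^*$ we have $f=0\neq g$, so $r^{-1}(\Sigma^*)$ lies in
$D_c\setminus G$, and therefore in $T\setminus G$. By properness again,
$\Sigma^*$ has an open tubular neighbourhood $\Omega\subset B$ with
$r^{-1}(\Omega)\subset T\setminus G$.

Each component of $\Omega\setminus\Sigma^*$ has the homotopy type of an
$S^3$-bundle over a circle, so its fundamental group is $\bfz$. The map $r$ is
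an isomorphism over $\Omega\setminus\Sigma^*$. By (\ref{top})(b), each
component of $r^{-1}(\Omega)$ has cyclic fundamental group.

\smallskip
(b) {\em Two loops.} Let $\gamma$ be a loop in $\C^2$. Cut it into arcs, each
contained in a chart $P_i\subset T\cap r^{-1}(B)$. The set
$(E\setminus G)\cap P_i$ is path connected and dense in $E\cap P_i$. (If
$E\cap P_i$ consists of two planes, we are in Case 2, and they meet along the
$z$-axis, which is not contained in $G$.) Move the division points slightly
into $E\setminus G$, and rejoin them inside the sets $(E\setminus G)\cap P_i$.
As the charts are contractible, the new loop $\gamma'$ is freely homotopic to
$\gamma$ in $T$. It lies in $r^{-1}(\Sigma^*)\subset r^{-1}(\Omega)$.

Let $q\in P_1$ be a point of $\gamma'$. Rotate once around $0$ a coordinate of
$q$ which divides $g$. This gives a loop
$\delta\subset(E\setminus G)\cap P_1\subset r^{-1}(\Omega)$, which is
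contractible in $P_1\subset T$. The function $g$ has no zero on
$r^{-1}(\Omega)$ and has positive winding number along $\delta$. So $\delta$ is
a non-trivial element of the cyclic group $\pi_1(r^{-1}(\Omega),q)$.
Consequently some positive power of $\gamma'$ is a power of $\delta$, and is
contractible in $T$. \done

\para{Definition. -- Cyclic coverings.}{cover}
A {\em cyclic covering} of a graph $\Gamma$ is a finite graph $\wG$ with a
surjective morphism $\wG\to\Gamma$ and an automorphism $\sigma$ over $\Gamma$
which permutes cyclically the fibre over each vertex $v$ and over each edge
$e$. The cardinalities $\n_v,\n_e$ of the fibres are the {\em covering data}.

Suppose that positive integers $\n_v,\n_e$ are given, with $\n_v\,|\,\n_e$
whenever $v$ is an end of $e$. The {\em standard covering} with these data has
vertices $(v,i)$, $i\in\bfz/\n_v$, and edges $(e,j)$, $j\in\bfz/\n_e$. If $e$
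joins $v$ to $v'$, then $(e,j)$ joins $(v,\,j\bmod\n_v)$ to
$(v',\,j\bmod\n_{v'})$. The automorphism adds $1$ to all indices.

\para{Corollary.}{unique}
{\em A cyclic covering of $\gc$ which has $\n_v=1$ at all vertices with $m=1$
is equivariantly isomorphic, over $\gc$, to the standard covering with the same
data.}

\pf If $v$ is an end of $e$, then by transitivity every lift of $v$ is an end
of some lift of $e$. So each tree of the forest $\gck$ can be lifted edge by
edge, starting from one vertex. The vertices outside $\gck$ have only one lift.
Every remaining edge has such a vertex as one end, and we lift it starting from
the chosen lift of its other end. This gives a section $s$ of the covering. The
isomorphism is $(v,i)\mapsto\sigma^is(v)$, $(e,j)\mapsto\sigma^js(e)$. \done

\section{The resolution graph of $X_k$}\label{s3}

\subsection*{The algorithm.}

Fix $r$ as in (\ref{curve}). For a vertex $v$ of weight $(m;n,\nu)$ put
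$\kappa_v=k\nu-n$. We assume that
\begin{equation}\label{large}
\kappa_v>0\quad\mbox{for every vertex $v$ of $\gc$.}
\end{equation}
This holds for all large $k$; see also (\ref{final}). For a vertex $v$, and for
an edge $e$ with ends $v,v'$, define
$$N_v=\gcd(m,\kappa_v),\qquad \n_e=\gcd(N_v,N_{v'}),\qquad
\n_v=\gcd(N_v,\n_{e_1},\ldots,\n_{e_\ell}),$$
where $e_1,\ldots,e_\ell$ are the legs of $v$. These are the covering data of
\cite{NS}, written so that one formula serves both kinds of edges. If $m=1$
then $\n_v=1$. So by (\ref{unique}) there is exactly one cyclic covering of
$\gc$ with these data, the standard one. It is decorated and modified as
follows.

\para{Step 1. -- The vertices.}{st1}
Let $v$ be a non-arrowhead. Each of the $\n_v$ vertices above it receives the
multiplicity $m\nu/N_v$ and the genus $\tilde g_v$ given by
\begin{equation}\label{genus}
\n_v(2-2\tilde g_v)=N_v(2-2g_v-\ell)+\n_{e_1}+\cdots+\n_{e_\ell}.
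\end{equation}
The only vertex above an arrowhead is an arrowhead of multiplicity $1$.

\para{Step 2. -- The edges.}{st2}
Let $e$ have ends $v,v'$, with weights as in (\ref{graph}). Each of the $\n_e$
edges above $e$ is replaced by the string
$$\Str\Big(\frac{\kappa_v}{\n_e},\frac{\kappa_{v'}}{\n_e};\frac{m}{\n_e}
\ \Big|\ \nu,\nu';0\Big)\qquad\mbox{or}\qquad
\Str\Big(\frac{m}{\n_e},\frac{m'}{\n_e};\frac{\kappa_v}{\n_e}
\ \Big|\ 0,0;\nu\Big),$$
according as $e$ has weight $1$ or $2$. The left end of the string is the vertex
above $v$, and the right end is the one above $v'$. The rule applies equally to
loops and to edges ending in arrowheads.

\para{Step 3. -- The self-intersections.}{st3}
The self-intersections of the non-arrowheads of Step 1 are computed from
equation (\ref{euler}).

\para{Step 4.}{st4}
The arrowheads and the multiplicities are erased. If the minimal resolution is
wanted, smooth rational $(-1)$-curves are then contracted as long as there are
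any.

\para{Theorem. -- The N\'emethi--Szil\'ard algorithm.}{main}
{\em Let $r$ be any embedded resolution as in (\ref{curve}), and let $k$ satisfy
condition (\ref{large}). Then $(X_k,0)$ is an isolated singularity. Steps 1--3
produce an embedded resolution graph of $g:(X_k,0)\to(\bfc,0)$, and hence Step 4
produces a resolution graph of $(X_k,0)$.}

\subsection*{Examples.}

Both pairs $(f,g)$ below are taken from \cite{NS}.

\para{Example.}{ex1}
Let $f=x^3+y^3+xyz$ and $g=z$, and let $r$ be the blow-up of the origin. Then
$\gc$ has one rational vertex of weight $(1;3,1)$, with a loop of weight $2$ and
three arrowheads attached by edges of weight $1$. Condition (\ref{large}) reads
$k\geq4$, and all covering data and multiplicities equal $1$. The loop is
replaced by $\Str(1,1;k-3\,|\,0,0;1)$. The result is a cycle with $k-4$ vertices
of self-intersection $-2$ and one with $e_w=-5$. For $k=3$ the surface is the
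cone over a smooth cubic, so the bound cannot be lowered here.

\para{Example.}{ex2}
Let $f=x^2-y^3$, $g=z$ and $k=6$, and let $r$ be the product of the minimal
embedded resolution of the cusp with the $z$-axis. A vertex $(6;0,1)$ is joined
by edges of weight $2$ to vertices $(2;0,1)$ and $(3;0,1)$ and to an arrowhead.
The three non-arrowheads have $\n_v=1,2,3$ and $\tilde g_v=1,0,0$ respectively.
All multiplicities are $1$, and the strings have no inner vertices. We obtain an
elliptic $(-6)$-curve meeting five rational $(-1)$-curves. Step 4 leaves an
elliptic $(-1)$-curve, as expected for $x^2-y^3+z^6$.

\subsection*{Proof of the theorem and final remarks.}

\para{The strict transform.}{strict}
Consider the meromorphic function $h=-f/g^k$ on $V$. The strict transform $Y$
of $X_k$ is the closure of $\{h=1\}\setminus D$. In a chart centred at
$p\in\C$, after multiplying $z$ by a unit and shrinking the chart, we have
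$$h^{\pm1}=\frac{x^ay^b}{z^c},\qquad (a,b,c)=
\begin{cases}
(\kappa_v,0,m)&\mbox{in Case 0,}\\
(\kappa_v,\kappa_{v'},m)&\mbox{in Case 1,}\\
(m,m',\kappa_v)&\mbox{in Case 2.}
\end{cases}$$
The sign is $+$ only in Case 2. By condition (\ref{large}), all these exponents
are positive, apart from $b$ in Case 0. So the surface $\{z^c=x^ay^b\}$ meets
$D$ exactly in the curve $\C$. Hence, in the chart,
\begin{equation}\label{local}
Y=\{z^c=x^ay^b\},\qquad Y\cap G=\C,\qquad Y\setminus\C\ \mbox{ is smooth.}
\end{equation}

\para{Lemma.}{onlyC}
{\em The equality $Y\cap G=\C$ holds in all of $V$.}

\pf The set $Z=(Y\cap G)\setminus\C$ is closed by (\ref{local}). On it $f=g=0$,
so it lies in $r^{-1}(0)$ by (\ref{graph}), and it is compact. Suppose that it
is not empty. Take a relatively compact open neighbourhood $W$ of $Z$ in $V$
whose closure misses $\C$. Then $|g|\geq\epsilon$ on $Y\cap\partial W$ for some
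$\epsilon>0$. As $Y\setminus G$ is dense in $Y$, the function $g$ takes a value
$t$ with $0<|t|<\epsilon$ on $Y\cap W$. The subset $W\cap\{g=t,\ f=-t^k\}$ of
$Y$ is then a non-empty compact analytic set of positive dimension, and $r$
embeds it in $\bfc^3$. This contradicts the maximum principle. \done

\smallskip
In particular $Y\cap r^{-1}(0)\subset\C$, so after shrinking $U$ the charts
cover $Y$. The proper map $Y\to X_k$ is an isomorphism over
$X_k\setminus\{0\}$, because this set misses $\Sigma\cup\Sigma'$. At the points
of $\C$ outside $r^{-1}(0)$ we have $c=m=1$, so $Y$ is smooth there too. Thus
$(X_k,0)$ is an isolated singularity.

\para{The normalization.}{normal}
Let $\wY\to Y$ be the normalization, and let $\wC$ be the preimage of $\C$. By
(\ref{onlyC}), $\wC$ is the zero set of $g$ on $\wY$. For $p\in\C$ put
$d=d(p)=\gcd(a,b,c)$. This number is $N_v$ on $C_v^\circ$, and $\n_e$ at the
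node $e$. There are exactly $d$ meromorphic germs $\rho$ at $p$ with
$\rho^d=h$, namely
$$\rho^{\pm1}=\zeta\,x^{a/d}y^{b/d}/z^{c/d},\qquad \zeta^d=1.$$
In the chart, $Y$ is the union of the $d$ surfaces
$$Y_\rho=\overline{\{\rho=1\}}=\{z^{c/d}=\zeta\,x^{a/d}y^{b/d}\}.$$
For each of them the constant $\zeta$ can be absorbed into $x$, which gives the
following description.

\smallskip
(a) Let $p\in C_v^\circ$. Then $Y_\rho$ is irreducible, with smooth
normalization $(t,y)\mapsto(t^{c/d},y,t^{a/d})$. So $\wC\to\C$ is an unramified
covering of degree $N_v$ over $C_v^\circ$. The function $g\doteq x^\nu$
vanishes along this part of $\wC$ to order $m\nu/N_v$.

\smallskip
(b) Let $p$ be the node $e$. Then $Y_\rho$ is a germ as in (\ref{string}), and
$g$ is $x^\nu y^{\nu'}$ or $z^\nu$ up to a unit. So $\wY$ has $\n_e$ points
above $p$. Through each of them there passes exactly one branch of $\wC$ above
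each branch of $\C$ at $p$. The minimal resolution of such a point, with the
multiplicities of $g$, is the string of Step 2.

\smallskip
Resolving the points in (b), we obtain an embedded resolution of $g$ on
$(X_k,0)$. Let $\wG$ be the graph whose vertices are the irreducible components
of $\wC$ and whose edges are the points above the nodes of $\C$. The graph of
our resolution is $\wG$ with the strings of Step 2 inserted, and its
multiplicities are those of Step 1. It remains to identify $\wG$ and the
genera. For this, note that the points of $\wC$ correspond to the local branches
of $Y$ along $\C$, that is, to the pairs $(p,\rho)$ with $p\in\C$ and
$\rho^{d(p)}=h$.

\para{Lemma. -- The cyclic action.}{sigma}
{\em The map $\sigma(p,\rho)=(p,\,e^{2\pi i/d(p)}\rho)$ is a homeomorphism of
$\wC$, and it permutes every fibre of $\wC\to\C$ cyclically.}

\pf The second claim is clear, and $\sigma$ has finite order, so only
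continuity needs proof. The part of $\wY$ above a chart centred at $p$ is the
disjoint union of the normalizations $\wY_\rho$ of the $Y_\rho$. As the chart
shrinks, the sets $\wY_\rho$ run through a neighbourhood basis of $(p,\rho)$.

Let $(q,\tau)$ be a point of $\wC$ above the chart. Then $d(p)$ divides $d(q)$,
and $\tau^{d(q)/d(p)}$ is a $d(p)$-th root of $h$. So it is the germ at $q$ of
one of the functions $\rho$. This $\rho$ equals $1$ wherever $\tau$ does, hence
$(q,\tau)\in\wY_\rho$. Multiplying $\tau$ by $e^{2\pi i/d(q)}$ replaces $\rho$
by $\rho'=e^{2\pi i/d(p)}\rho$. Therefore $\sigma$ maps $\wC\cap\wY_\rho$ into
$\wY_{\rho'}$. \done

\para{End of the proof of Theorem \ref{main}.}{end}
The components of $\wC$ above $C_v$ are the closures of the connected
components of the covering of $C_v^\circ$ in (\ref{normal})(a). By
(\ref{sigma}), this covering is principal with group
$\langle\sigma\rangle=\bfz/N_v$. So $\sigma$ permutes its components
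cyclically, and their number is the index of the image of the monodromy
$\pi_1(C_v^\circ)\to\bfz/N_v$.

This index is $\n_v$. If $m=1$ this is clear, as $N_v=1$. If $m\geq2$, then
$C_v^\circ$ is a punctured sphere by (\ref{forest}), with one puncture for each
leg $e_i$. So the image is generated by the monodromies around the punctures.
By (\ref{normal})(b), the covering has $\n_{e_i}$ components over a small
punctured disc at the $i$-th puncture. Hence the $i$-th monodromy generates the
subgroup of index $\n_{e_i}$. Together these subgroups generate the subgroup of
index $\gcd(N_v,\n_{e_1},\ldots,\n_{e_\ell})=\n_v$.

Thus $\sigma$ makes $\wG$ a cyclic covering of $\gc$ with data $\n_v,\n_e$. By
(\ref{unique}) it is the standard covering.

Let $C_v$ be compact. The $\n_v$ curves above it have the same genus, because
$\sigma$ permutes them. The disjoint union of their normalizations is an
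$N_v$-sheeted covering of $C_v^\circ$ with $\sum_i\n_{e_i}$ points filled in.
Its Euler characteristic gives equation (\ref{genus}). Finally, all
multiplicities are positive, so equation (\ref{euler}) determines the
self-intersections as in Step 3. \done

\para{Final remarks.}{final}

\smallskip
{\bf 1.} The argument of \cite{NS} starts from the equality $Y\cap D=\C$,
asserted for sufficiently large $k$. This equality implies condition
(\ref{large}). Indeed, if $\kappa_v\leq0$, then $h$ is holomorphic and zero
along $C_v^\circ$, so $Y$ misses $C_v^\circ$. Hence Theorem \ref{main} covers
every $k$ to which the original argument applies.

\smallskip
{\bf 2.} In \cite{NS} the series itself is defined by a lower bound on $k$ which
depends only on $(f,g)$. For the algorithm, ``sufficiently large'' has to depend
on $r$ as well. Blowing up a smooth compact $C_v$ of weight $(m;n,\nu)$ gives
another admissible resolution, with a smooth compact component of weight
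$(m;m+n,\nu)$. For a fixed $k$, repeating this makes some $\kappa_v$ negative,
and the strings of Step 2 are then no longer defined.

\smallskip
{\bf 3.} The longer route of \cite[Section 5]{NS} has further consequences: it
recovers from $\gc$ the transversal singularities of $f$, and also the graph of
the normalization of $\{f=0\}$. The algorithm does not depend on these results,
and we have not reproved them.

\end{document}
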